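\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\g}{{\mathfrak g}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\pr{\noindent{\bf Proof.}\quad}
\def\fin{\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{rem}{\begin{rema}\rm}{\end{rema}}

\begin{document}
\title{Lie's theorems and the van Est theorem for racks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the local Lie theory of arbitrary Lie racks, smooth or analytic. The first half of the article shows that every Lie rack has a logarithm near its unit: its left translations are the time-one flows of a unique family of vector fields satisfying a nonlinear Leibniz identity. The logarithm is given by a closed formula and is an isomorphism of categories.

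The second half identifies, in every degree, the local cohomology of a Lie rack with the Leibniz cohomology of its logarithm. We also show that a Leibniz algebra has only one smooth local integration if and only if it is a complete Lie algebra, and that Covez' integration agrees with the Baker-Campbell-Hausdorff integration. This answers two questions of Dherin and Wagemann.
\end{abstract}

\section*{Introduction}

We prove Lie's three fundamental theorems, in their local form, and van Est's theorem for Lie racks.

A (left) Leibniz algebra is a vector space $\h$ with a bilinear bracket for which every $\ad_x=[x,-]$ is a derivation. Loday \cite{Lod} asked for objects which are to Leibniz algebras what Lie groups are to Lie algebras. Kinyon \cite{Kin} observed that a Lie rack, that is, a pointed manifold with a product satisfying
$$x\rhd(y\rhd z)\,=\,(x\rhd y)\rhd(x\rhd z),$$
has a tangent Leibniz algebra. Since then, much work has gone into producing one rack from a given algebra. There is the exponential rack $x\rhd y=e^{\ad_x}(y)$, which Dherin and Wagemann \cite{DW} call the Bass or BCH rack and use for deformation quantization. There are also the local integration of Covez \cite{Cov}, the formal one of Mostovoy \cite{Mos}, and the global one of Bordemann and Wagemann \cite{BW}.

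These constructions do not amount to a Lie theory. They do not say which infinitesimal data determine a given Lie rack, its morphisms or its cohomology. It is even left open in \cite[\S 3.4, \S 3.5]{DW} whether Covez' rack is locally the exponential one, and whether a Leibniz algebra can have essentially different local integrations.

The first half of this article (Sections 1 and 2) identifies these data. A {\it nonlinear Leibniz algebra} on a pointed manifold $(X,e)$ is a family of vector fields $\Lambda_x$, $x\in X$, with $\Lambda_e=0$, $\Lambda_x(e)=0$ and
$$[\Lambda_x,\Lambda_y]\,=\,d\Lambda_y\big(\Lambda_x(y)\big).$$
When $\Lambda_x(y)$ is bilinear, this is the Leibniz identity $[\ad_x,\ad_y]=\ad_{[x,y]}$. For a Lie rack, write $L_x=x\rhd-$, let $\theta_x(v)=(\partial_vL_x)\circ L_x^{-1}$ for $v\in T_xX$, and define an endomorphism of $T_xX$ by $B_xv=v-\theta_x(v)(x)$. Our main result is:\\

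\noindent{\bf Theorem \ref{main}}\quad{\it Near its unit, every smooth or analytic Lie rack is of the form $x\rhd y=\exp(\Lambda_x)(y)$ for exactly one nonlinear Leibniz algebra $\Lambda$, namely
$$\Lambda_x\,=\,\int_e^x\theta\circ\frac{\log B}{B-1}.$$
Every nonlinear Leibniz algebra arises in this way. A pointed map is a morphism of racks if and only if it is a morphism of their logarithms.}\\

The difficulty is that the $L_x$ are diffeomorphisms, and a diffeomorphism close to the identity usually lies on no flow \cite{Pal}. Here self-distributivity forces $1-(L_x)_*$ to have rank at most $\dim X$ on infinitesimal automorphisms, so that the logarithm can be computed with matrices. The same finiteness shows that, for an analytic rack, the Lie algebra of the $\Lambda_x$ has a derived algebra of dimension at most $(\dim X)^2$ (Theorem \ref{finite}).

The second half (Sections 3 and 4) draws the consequences for cohomology and for the integration problem. Germs of functions on the powers of $X$ carry the rack coboundary $d_R$, and also a Leibniz coboundary $d_L$ built from $\Lambda$.\\

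\noindent{\bf Theorem \ref{vanEst}}\quad{\it For every smooth or analytic local Lie rack, integration over cubes induces an isomorphism from the cohomology of $d_L$ to the cohomology of $d_R$, in all degrees.}\\

In particular, Leibniz cocycles of all degrees integrate to global cocycles of the exponential rack. In Section 4 we show that the smooth local integration of $\h$ is unique exactly when $\h$ is a complete Lie algebra. Nevertheless, $e^{\ad_x}(y)$ is the only universal formula for a rack product, and Covez' cocycle is cohomologous to the one of \cite{DW}.

The closest earlier work is the following. Racks embedded in one-parameter families were introduced by Fritz \cite{Fri} as nonlinear Lie algebras, and studied by Elhamdadi and Virgin \cite{EV1,EV2}. There the family is part of the data, whereas we show that it always exists near the unit. Nonlinear Leibniz algebras are also special geometric classical $r$-matrices, which Etingof and Gra\~na \cite{EG} quantize in formal power series. The passage from $\Lambda$ to $\rhd$ is easy, and we claim novelty only for the converse. Covez integrates cocycles locally in degrees one and two \cite{Cov}, and differentiates them in all degrees \cite{Cov2}. For loops, the analogous infinitesimal theory is that of Sabinin and Mikheev \cite{SM}.

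Our theorems are local, and Proposition \ref{noglobal} shows that a local Lie rack need not extend to a global one. We do not address the question of a functorial global integration raised in \cite{BW}.

\section{Preliminaries on racks and Leibniz algebras}

\subsection{Germs and vector fields}

Leibniz algebras are real and finite-dimensional unless stated otherwise. The left center of $\h$ is $Z_L(\h)=\ker(\ad)$. It contains all squares $[x,x]$.

Let $(X,e)$ be a germ of a pointed manifold, identified when convenient with a ball centered at $e=0$. A {\it family of vector fields} is a germ at $(e,e)$ of a smooth map $(x,y)\mapsto W_x(y)\in T_yX$. It may also depend linearly on tangent vectors, and smoothly on parameters in $[0,1]$. An identity is asserted when all the points of $X$ occurring in it are close enough to $e$, uniformly in these parameters. Each argument below shrinks the neighborhood finitely many times. If $W_e=0$, the flow $\exp(tW_x)(y)$ exists for $|t|\leq1$ and $x,y$ near $e$. Except in Theorem \ref{rigid}, where the two cases are distinguished, ``smooth'' may be replaced by ``real analytic'' throughout.

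We give vector fields the negative of their usual bracket. Then linear vector fields bracket like matrices, and $\frac{d}{dt}(\exp tV)_*W=(\exp tV)_*[V,W]$.

For a smooth family $F_x$ of local diffeomorphisms with $F_e=\id$, put $\theta^F_x(v)=(\partial_vF_x)\circ F_x^{-1}$. This $1$-form with values in vector fields determines $F$, by uniqueness for ordinary differential equations. We use the standard formulas
\begin{equation}\label{MC}
\partial_v\big((F_x)_*W\big)=[\theta^F_xv,(F_x)_*W],\qquad d\theta^F(u,v)=[\theta^Fu,\theta^Fv],
\end{equation}
and, when $F_x=\exp\Lambda_x$,
\begin{equation}\label{dexp}
\theta^F_x(v)\,=\,\int_0^1(\exp t\Lambda_x)_*\,d\Lambda_x(v)\,dt.
\end{equation}
Here $d\Lambda_x(v)$ is the vector field obtained by differentiating $\Lambda_x$ with respect to $x$ in the direction $v\in T_xX$.

\subsection{Local Lie racks}

\begin{defi}
A local Lie rack is a germ at $(e,e)$ of a smooth product $\rhd:X\times X\to X$ with $e\rhd y=y$, $x\rhd e=e$ and $x\rhd(y\rhd z)=(x\rhd y)\rhd(x\rhd z)$. A morphism is a germ of a pointed smooth map preserving the products.
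\end{defi}

The left translations $L_x$ are local diffeomorphisms, and self-distributivity reads $L_xL_yL_x^{-1}=L_{x\rhd y}$. By \cite{Kin}, the mixed second derivative of $\rhd$ at $(e,e)$ is a Leibniz bracket on $\h=T_eX$. Moreover $\Phi(x)=T_eL_x$ is an automorphism of $\h$, and $d\Phi_e=\ad$. We call $X$ a {\it local integration} of $\h$.

\subsection{Nonlinear Leibniz algebras}

\begin{defi}
A nonlinear Leibniz algebra on $(X,e)$ is a family of vector fields $\Lambda_x$ with $\Lambda_e=0$, $\Lambda_x(e)=0$ and
\begin{equation}\label{Leib}
[\Lambda_x,\Lambda_y]\,=\,d\Lambda_y\big(\Lambda_x(y)\big).
\end{equation}
A morphism is a germ of a pointed smooth map $\varphi:X\to X'$ such that $\Lambda_x$ and $\Lambda'_{\varphi(x)}$ are $\varphi$-related for all $x$.
\end{defi}

In coordinates, the Taylor coefficients of $\Lambda_x(y)$ are brackets $S^p\h\otimes S^q\h\to\h$ with $p,q\geq1$. Equation (\ref{Leib}) is a system of quadratic identities among them, the first being the Leibniz identity.

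\begin{lem}\label{exp}
Let $\Lambda$ be a nonlinear Leibniz algebra. Then $(\exp t\Lambda_x)_*\Lambda_y=\Lambda_{\exp(t\Lambda_x)(y)}$, and $x\rhd y=\exp(\Lambda_x)(y)$ is a local Lie rack.
\end{lem}

\pr Put $y(t)=\exp(t\Lambda_x)(y)$. By (\ref{Leib}), the derivative of $(\exp(-t\Lambda_x))_*\Lambda_{y(t)}$ with respect to $t$ vanishes. This is the first claim. Setting $t=1$ and exponentiating gives $L_xL_yL_x^{-1}=L_{x\rhd y}$.\fin

\noindent{\bf Example:} For a Leibniz algebra $\h$, the family $\Lambda_x=\ad_x$ gives the {\it exponential rack} $x\rhd y=e^{\ad_x}(y)$. For a Lie algebra, this is locally the conjugation rack of a Lie group.

\section{The logarithm of a Lie rack}

In this section $X$ is a local Lie rack. We write $\theta=\theta^L$ and $A_x=(L_x)_*$, and define endomorphisms of $T_xX$ by
$$N_xv\,=\,\theta_x(v)(x),\qquad B_x\,=\,1-N_x.$$
Since $x\rhd e=e$, the fields $\theta_x(v)$ vanish at $e$. Hence $B_e=1$. For conjugation in a Lie group, $B_x$ is ${\rm Ad}_x$ in the right trivialization.

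\subsection{An identity of finite rank}

Call a family of vector fields {\it inner} if it is obtained from the $\theta_z(v)$ by linear combinations, and by differentiation or integration with respect to $z$. An identity which is linear in $W$ and holds for $W=\theta_z(v)$ then holds for every inner $W$.

\begin{lem}\label{rank}
Every inner $W$ satisfies
\begin{equation}\label{key}
W-A_xW\,=\,\theta_x\big(W(x)\big).
\end{equation}
In particular $A_x\circ\theta_x=\theta_x\circ B_x$. If $W$ is inner and $(1-s+sA_x)W=0$ for some $s\in[0,1]$, then $W=0$.
\end{lem}

\pr Let $z(t)$ be a curve through $z$ with velocity $v$. The maps $\varphi_t=L_{z(t)}L_z^{-1}$ are automorphisms of the rack, with $\varphi_0=\id$ and velocity $\theta_z(v)$ at $t=0$. Differentiating
$$\varphi_tL_x\varphi_t^{-1}L_x^{-1}\,=\,L_{\varphi_t(x)}L_x^{-1}$$
at $t=0$ gives (\ref{key}). The choice $W=\theta_x(v)$ gives the second claim. In the last claim, (\ref{key}) turns the hypothesis into $W=s\,\theta_x(W(x))$. Evaluating at $x$ gives $(1-sN_x)W(x)=0$. As $N_x$ is small, $W(x)=0$, and so $W=0$.\fin

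\subsection{A closed one-form}

The function
$$g(b)\,=\,\frac{\log b}{b-1}\,=\,\int_0^1\frac{ds}{1-s+sb}$$
is holomorphic near $b=1$. We may therefore define a $1$-form with values in vector fields by $\omega_x=\theta_x\circ g(B_x)$.

\begin{prop}\label{closed}
The form $\omega$ is closed.
\end{prop}

\pr We have $\omega=\int_0^1\eta_s\,ds$, where $\eta_s=\theta\circ(1-s+sB)^{-1}$. Fix $s$ and write $\eta=\eta_s$. Lemma \ref{rank} gives $(1-s+sA)\eta=\theta$. Taking the exterior derivative and using (\ref{MC}), we get
$$(1-s+sA)\,d\eta(u,v)\,=\,[\theta u,\theta v]-s[\theta u,A\eta v]-s[A\eta u,\theta v].$$
Substitute $\theta=(1-s)\eta+sA\eta$ on the right. The mixed terms cancel, and
\begin{equation}\label{deta}
(1-s+sA)\,d\eta(u,v)\,=\,(1-s)^2[\eta u,\eta v]-s^2[A\eta u,A\eta v].
\end{equation}
Define $\beta$ on $T_xX\otimes T_xX$ by $\beta(u\otimes v)=[\theta u,\theta v]$. Its values are inner, by (\ref{MC}). With $B_1=B\otimes1$ and $B_2=1\otimes B$, we have $A\circ\beta=\beta\circ B_1B_2$. Put
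$$\psi_s(a,b)\,=\,\frac{(1-s)^2-s^2ab}{(1-s+sa)(1-s+sb)(1-s+sab)}.$$
By (\ref{deta}), the operator $1-s+sA$ kills the inner field $d\eta(u,v)-\beta(\psi_s(B_1,B_2)(u\otimes v))$. This field vanishes by Lemma \ref{rank}. Hence
$$d\omega\,=\,\beta\circ\int_0^1\psi_s(B_1,B_2)\,ds.$$
For real $a,b>0$, the substitution $s=\tau/(1+\tau)$ gives
$$\int_0^1\psi_s(a,b)\,ds\,=\,\int_0^\infty\frac{(1-ab\tau^2)\,d\tau}{(1+\tau)(1+a\tau)(1+b\tau)(1+ab\tau)}.$$
The change of variable $\tau\mapsto1/(ab\tau)$ turns this integral into its negative, so it is zero. The left side is holomorphic in $(a,b)$ near $(1,1)$, and thus its Taylor series there is zero. Since $B_1$ and $B_2$ commute and are close to $1$, we obtain $d\omega=0$.\fin

We define the {\it logarithm} of $X$ to be the primitive $\Lambda_x=\int_e^x\omega$. It is an inner family, with $\Lambda_e=0$ and $\Lambda_x(e)=0$.

\begin{lem}\label{natural}
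If $\varphi:X\to X'$ is a morphism of local Lie racks, then $\Lambda_x$ and $\Lambda'_{\varphi(x)}$ are $\varphi$-related.
\end{lem}

\pr Differentiating $\varphi L_x=L'_{\varphi(x)}\varphi$ shows that $\theta_x(v)$ and $\theta'_{\varphi(x)}(d\varphi\,v)$ are $\varphi$-related. Evaluating them at $x$ gives $d\varphi\circ B_x=B'_{\varphi(x)}\circ d\varphi$. Hence $\omega_x(v)$ and $\omega'_{\varphi(x)}(d\varphi\,v)$ are $\varphi$-related. Now integrate along a path from $e$ to $x$ and along its image.\fin

\subsection{Lie's theorems}

\begin{theo}\label{main}
Every local Lie rack is of the form $x\rhd y=\exp(\Lambda_x)(y)$ for exactly one nonlinear Leibniz algebra $\Lambda$, namely its logarithm. Every nonlinear Leibniz algebra is the logarithm of a local Lie rack. A pointed map is a morphism of local Lie racks if and only if it is a morphism of their logarithms.
\end{theo}

\pr {\it The logarithm satisfies (\ref{Leib}).} Apply Lemma \ref{natural} to the automorphisms $\varphi_t$ from the proof of Lemma \ref{rank}. It gives $(\varphi_t)_*\Lambda_y=\Lambda_{\varphi_t(y)}$. Differentiating at $t=0$, we find
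\begin{equation}\label{equiv}
[W,\Lambda_y]\,=\,d\Lambda_y\big(W(y)\big)
\end{equation}
for $W=\theta_z(v)$, and hence for every inner $W$. The case $W=\Lambda_x$ is (\ref{Leib}).

{\it Its exponential is $L$.} Taking $y=x$ and $W=\theta_x(v)$ in (\ref{equiv}), we get
$$[\Lambda_x,\theta_xv]\,=\,-\omega_x(N_xv)\,=\,\theta_x\big((\log B_x)v\big).$$
So the derivative of $(\exp(-t\Lambda_x))_*\theta_x(B_x^tv)$ with respect to $t$ vanishes, which means $(\exp t\Lambda_x)_*\theta_x=\theta_x\circ B_x^t$. For $F_x=\exp\Lambda_x$, formula (\ref{dexp}) now gives
$$\theta^F\,=\,\theta\circ\Big(\int_0^1B^t\,dt\Big)\,g(B)\,=\,\theta.$$
Therefore $F_x=L_x$.

{\it The constructions are mutually inverse.} Let $\Lambda$ be any nonlinear Leibniz algebra, and form the rack of Lemma \ref{exp}. Put $M_xv=d\Lambda_x(v)(x)$, so that $M_e=0$. Differentiate (\ref{Leib}) with respect to $x$ and then set $y=x$. This gives $[\Lambda_x,d\Lambda_xv]=-d\Lambda_x(M_xv)$, whence $(\exp t\Lambda_x)_*d\Lambda_x=d\Lambda_x\circ e^{-tM_x}$. By (\ref{dexp}),
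$$\theta\,=\,d\Lambda\circ\frac{1-e^{-M}}{M}.$$
It follows that $N=1-e^{-M}$, $B=e^{-M}$ and $\omega=d\Lambda$. So the logarithm of this rack is $\Lambda$. This proves the uniqueness and the second assertion.

{\it Morphisms.} One implication is Lemma \ref{natural}. The other holds because a map relating two vector fields intertwines their flows.\fin

\begin{rem}\label{distr}
Let $U$ be a neighborhood of $e$ on which (\ref{Leib}) holds. For a compactly supported distribution $\mu$ on $U$, put $\Lambda_\mu=\langle\mu(x),\Lambda_x\rangle$, and define $\langle[\mu,\nu],f\rangle=\langle\nu,\Lambda_\mu f\rangle$. Equation (\ref{Leib}) says that $\Lambda_{[\mu,\nu]}=[\Lambda_\mu,\Lambda_\nu]$. Thus the distributions form an infinite-dimensional Leibniz algebra. The curve $\nu(t)=\delta_{\exp(t\Lambda_x)(y)}$ solves $\dot\nu=[\delta_x,\nu]$. In this sense $x\mapsto\delta_x$ embeds every local Lie rack into the exponential rack of a Leibniz algebra.
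\end{rem}

\subsection{The Lie algebra of a Lie rack}

Take $U$ as above and connected. Let $\g$ be the closed span of the $\Lambda_x$, $x\in U$, in the space of vector fields on $U$ with its $C^\infty$ topology. It contains all $d\Lambda_y(v)$, so it is a Lie algebra by (\ref{Leib}). It can be infinite-dimensional, as for the rack
\begin{equation}\label{example}
(a,b)\rhd(a',b')\,=\,(a',\,b'+e^{aa'}-1)
\end{equation}
on $\R^2$, where $\g$ is abelian. The next result limits this phenomenon. Part (b) follows the idea of B.~H.~Neumann's theorem on groups with bounded conjugacy classes \cite{Neu}.

\begin{theo}\label{finite}
Let $X$ be a local Lie rack of dimension $n$.
\begin{enumerate}
\item[(a)] Any $k$ of the fields $\Lambda_x$ generate a Lie algebra of dimension at most $k(n+1)$. Thus finitely many left translations always belong to a local action of a finite-dimensional Lie group.
\item[(b)] If $X$ is analytic, then $\dim[\g,\g]\leq n^2$.
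\end{enumerate}
\end{theo}

\pr By (\ref{Leib}), the space $S_y=[\g,\Lambda_y]$ lies in the image of $d\Lambda_y$, so $\dim S_y\leq n$. The Lie algebra generated by $\Lambda_{x_1},\ldots,\Lambda_{x_k}$ is contained in $\sum_i(\R\Lambda_{x_i}+S_{x_i})$. This proves (a).

For (b), let $r\leq n$ be the largest value of $\dim S_y$, attained at $y_0$. Choose $x_1,\ldots,x_r$ such that the $[\Lambda_{x_i},\Lambda_{y_0}]$ form a basis of $S_{y_0}$. For $y$ near $y_0$ the $[\Lambda_{x_i},\Lambda_y]$ remain independent, so they span $S_y$. Hence $S_y$ lies in $S=\sum_iS_{x_i}$, which has dimension at most $n^2$. Since $[\Lambda_x,\Lambda_y]$ is analytic in $y$, it lies in $S$ for all $x,y\in U$. As $S$ is closed, $[\g,\g]\subset S$.\fin

\subsection{Local and global racks}

Every local Lie group is the germ of a global one. This has no analogue for racks. The example comes from a vector field which is not semicomplete in the sense of Rebelo \cite{Reb}.

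\begin{prop}\label{noglobal}
The local Lie rack on $\C^2$ given by
$$(a,z)\rhd(b,w)\,=\,\big(b,\,w(1-2aw^2)^{-1/2}\big)$$
is not the germ of a global Lie rack.
\end{prop}

\pr This is the rack with logarithm $\Lambda_{(a,z)}=aw^3\partial_w$. Suppose it extends, and let $T_a$ be the global left translation by $(a,0)$, for small $a$. Since $(a,0)\rhd(b,0)=(b,0)$, the $T_a$ commute everywhere. Fix a small $w_0\neq0$, and put
$$w_j=w_0e^{-i\pi j/2m},\qquad a_j=\tfrac12\big(w_j^{-2}-w_{j+1}^{-2}\big).$$
For large $m$ the $a_j$ are small, and $T_{a_j}(0,w_j)=(0,w_{j+1})$. So $T_{a_{2m-1}}\cdots T_{a_0}$ sends $(0,w_0)$ to $(0,-w_0)$. But $a_{j+m}=-a_j$, and $T_{a_j}T_{-a_j}$ fixes $(0,w_0)$. Reordering the factors gives a contradiction.\fin

\section{The van Est theorem}

\subsection{Two cochain complexes}

Let $X$ be a local Lie rack with logarithm $\Lambda$, and write $L_x^t=\exp(t\Lambda_x)$. Let $C^n$ be the space of germs at $(e,\ldots,e)$ of smooth functions on $X^n$, with $C^0=\R$. Cochains may also depend on parameters, ranging over an arbitrary germ of a manifold. All statements in the proof of Theorem \ref{vanEst} are made with such parameters.

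For $f\in C^n$, let $f_x=f(x,-)$, with $f_x=0$ if $n=0$. Let $\ell_xf$ be the derivative of $f$ along $\Lambda_x$, acting on all arguments at once. Let $e^{t\ell_x}f$ be the pullback of $f$ by $L_x^t$, and put $j(\ell_x)=\int_0^1e^{t\ell_x}dt$. Then $j(\ell_x)\ell_x=e^{\ell_x}-1$. The rack coboundary, the Leibniz coboundary and the integration map are defined recursively by
\begin{align}
(d_Rf)_x&=(e^{\ell_x}-1)f-d_R(f_x),\label{dR}\\
(d_Lf)_x&=\ell_xf-d_L(f_x),\nonumber\\
(If)_x&=j(\ell_x)\,I(f_x),\nonumber
\end{align}
with $I=\id$ on $C^0$. Explicitly, $d_R$ is the usual coboundary
$$\sum_{i=0}^{n-1}(-1)^i\big(f(x_0,\ldots,x_{i-1},x_i\rhd x_{i+1},\ldots,x_i\rhd x_n)-f(x_0,\ldots,\widehat{x_i},\ldots,x_n)\big).$$
Up to sign, $d_L$ is Loday's coboundary for the Leibniz algebra of Remark \ref{distr}. Finally,
\begin{equation}\label{cube}
If(x_1,\ldots,x_n)=\int_{[0,1]^{n-1}}f\big(x_1,\,L_{x_1}^{t_1}x_2,\,L_{x_1}^{t_1}L_{x_2}^{t_2}x_3,\ldots\big)\,dt.
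\end{equation}

By Lemma \ref{exp}, each $L_z^t$ is an automorphism of $\Lambda$. So these operators, and all those built from $\Lambda$ below, commute with $e^{t\ell_z}$ and with $\ell_z$ when $z$ is a parameter. In particular $d_R^2=d_L^2=0$, by induction on the degree.

\begin{theo}\label{vanEst}
The map $I:(C^\bullet,d_L)\to(C^\bullet,d_R)$ is a chain map and induces an isomorphism in cohomology in every degree.
\end{theo}

\subsection{Proof of the theorem}

We convert the arguments of a cochain one at a time. The analytic input is the following consequence of the formula for the logarithm.

\begin{lem}\label{homotopy}
On the complex $(C^\bullet,d_R)$ with a parameter $x\in X$, the operator $j(\ell_x)$ is chain homotopic to the identity.
\end{lem}

\pr Write $i_yf=f_y$. Equation (\ref{dR}) says that $d_Ri_y+i_yd_R=L_y^*-1$. We differentiate with respect to $y$ and use $\partial_v(L_y^*f)=L_y^*(\theta_y(v)f)$. This shows that the action of $\theta_y(v)$ on cochains is null-homotopic, by the homotopy
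$$h_y(v)\,=\,(L_y^*)^{-1}\circ\partial_vi_y.$$
By Theorem \ref{main}, $\Lambda_x=\int_0^1\theta_{\tau x}(g(B_{\tau x})x)\,d\tau$ in a chart. So $\ell_x$ is null-homotopic, by the homotopy $\int_0^1h_{\tau x}(g(B_{\tau x})x)\,d\tau$, which depends smoothly on $x$. Finally,
$$j(\ell_x)-1\,=\,\ell_x\circ\int_0^1(1-t)e^{t\ell_x}\,dt,$$
and the last factor is a chain map.\fin

\begin{lem}\label{cone}
Let $\psi:V'\to V$ be a quasi-isomorphism of complexes. Let $K$ be a complex with $K^n=V^{n-1}$ and $d_K=\psi\phi-d_V$, where $\phi:K\to V'$ is a chain map. Put $K'^n=V'^{n-1}$ and $d_{K'}=\phi\psi-d_{V'}$. Then $K'$ is a complex, and $\psi:K'\to K$ is a quasi-isomorphism.
\end{lem}

\pr The definitions give $\psi d_{K'}=d_K\psi$. Hence $d_{K'}^2=\phi d_K\psi-d_{V'}\phi\psi=0$. The cone of $\psi:K'\to K$ consists of pairs $(u,f)\in V'^n\oplus V^{n-1}$, with differential
$$(u,f)\mapsto(-d_{K'}u,\ \psi u+d_Kf).$$
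In terms of $\tilde u=u+\phi f$, this becomes $(\tilde u,f)\mapsto(d_{V'}\tilde u,\ \psi\tilde u-d_Vf)$. Up to sign and shift, that is the cone of $\psi:V'\to V$, which is acyclic.\fin

\noindent{\bf Proof of Theorem \ref{vanEst}.}\quad Put $d_0=d_R$. For $k\geq1$, define operators $J_k$ and $d_k$ on $C^\bullet$, with $J_k=\id$ on $C^0$, by
$$(J_1f)_x=j(\ell_x)f_x,\qquad(J_{k+1}f)_x=J_k(f_x),\qquad(d_kf)_x=\ell_xJ_kf-d_{k-1}(f_x).$$
We claim that $d_k^2=0$ and that $J_k:(C^\bullet,d_k)\to(C^\bullet,d_{k-1})$ is a quasi-isomorphism. Every $d_k$ vanishes on $C^0$, so we may ignore degree $0$.

We apply Lemma \ref{cone} to $K=(C^{\geq1},d_{k-1})$, regarding the first argument $x$ of a cochain as an additional parameter. Take $V'=(C^\bullet,d_{k-1})$ with this parameter, and take for $\phi$ the chain map $f\mapsto\ell_xf$.
\begin{itemize}
\item For $k=1$, take $V=V'$ and $\psi=j(\ell_x)$. This is a quasi-isomorphism by Lemma \ref{homotopy}, and $\psi\phi=e^{\ell_x}-1$.
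\item For $k\geq2$, take $V=(C^\bullet,d_{k-2})$ with the parameter $x$, and $\psi=J_{k-1}$. This is a quasi-isomorphism by induction, and $\psi\phi=\ell_xJ_{k-1}$.
\end{itemize}
In both cases $d_K=\psi\phi-d_V$. The complex $K'$ is $(C^{\geq1},d_k)$, and the map $K'\to K$ is $J_k$. This proves the claim.

Now $J_k$ is the identity on $C^n$ for $n\leq k$. By induction, $d_k=d_L$ on $C^n$ for $n\leq k$, and $J_1J_2\cdots J_k=I$ on $C^n$ for $n\leq k+1$. So $I$ is a chain map and an isomorphism on cohomology in degrees at most $k$. As $k$ is arbitrary, the theorem follows.\fin

\begin{rem}
The theorem extends to coefficients in a representation, that is, a pointed rack morphism $\rho:X\to{\rm Gl}(E)$. Apply it to the rack $X\times E^*$ with $(x,\xi)\rhd(y,\zeta)=(x\rhd y,\zeta\circ\rho(x)^{-1})$, whose logarithm does not depend on $\xi$. Consider the $(n+1)$-cochains which depend only on the $X$-components of the first $n$ arguments and, linearly, on the $E^*$-component of the last one. These are the $E$-valued $n$-cochains of $X$. They form a direct summand compatible with $d_L$, $d_R$ and $I$: the projection sets the other components equal to their base points and takes the linear part.
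\end{rem}

\subsection{Integrating Leibniz cocycles}

\begin{cor}
Let $\h$ be a Leibniz algebra. For every Leibniz $n$-cocycle $c$, formula (\ref{cube}) with $L_x^t=e^{t\,\ad_x}$ defines an analytic cocycle $Ic$ on the whole exponential rack of $\h$. In every degree, this makes the Leibniz cohomology of $\h$ a direct summand of the smooth rack cohomology of $\h$, global or local.
\end{cor}

\pr The multilinear cochains form a subcomplex for $d_L$, which is the Leibniz complex of $\h$. On it the identity $d_RI=Id_L$ holds near $0$, hence everywhere by analyticity. Let $Df$ be the mixed derivative of $f$ at $0$, taken once in each argument. The derivative of $x_i\rhd-$ at $x_i=0$ is given by $\ad$, so $Dd_R=d_LD$; see also \cite{Cov2}. Since $Ic-c$ vanishes to order $n+1$, we have $DIc=c$.\fin

\section{The local integrations of a Leibniz algebra}

By Theorem \ref{main}, the local integrations of $\h$ are the nonlinear Leibniz algebras whose bilinear part is the bracket of $\h$. The exponential rack is the one without higher terms.

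\subsection{When the integration is unique}

A Lie algebra is {\it complete} if its center is zero and all its derivations are inner.

\begin{theo}\label{rigid}
All smooth local integrations of a Leibniz algebra $\h$ are isomorphic if and only if $\h$ is a complete Lie algebra. All analytic local integrations are isomorphic if and only if $\h$ is a complete Lie algebra or has dimension one.
\end{theo}

\pr Let $X$ be a local integration of $\h$. The linear part of $\Lambda_x$ at $e$ is $\lambda(x)=\log\Phi(x)$. It is a derivation of $\h$, and we have $d\lambda_e=\ad$ and $\lambda(x\rhd y)=\Phi(x)\lambda(y)\Phi(x)^{-1}$.

If $\h$ is complete, then $\lambda(x)=\ad_{p(x)}$ for a unique $p:X\to\h$, and $dp_e=\id$. The last identity reads $p(x\rhd y)=e^{\ad_{p(x)}}p(y)$. So $p$ is an isomorphism onto the exponential rack.

For the converse, note that by Theorem \ref{main} a rack isomorphic to the exponential rack has the following two properties near $e$:
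\begin{enumerate}
\item[(i)] every $\lambda(x)$ is an inner derivation;
\item[(ii)] a linear combination of the $\Lambda_x$ with zero linear part vanishes.
\end{enumerate}
If $\h$ is not abelian, there is a homogeneous polynomial $q\neq0$ of degree $k\geq2$ on $\h/Z_L(\h)$ which is invariant under all $e^{\ad_x}$. Indeed, if some $\ad_x$ is not nilpotent, take $q(x)={\rm tr}(\ad_x^k)$ for a suitable $k\geq2$. Otherwise $\ad(\h)$ is a nonzero nilpotent Lie algebra by Engel's theorem, and we take the square of a nonzero character.

{\it Suppose $Z_L(\h)=0$ and $\h$ has an outer derivation $\delta$.} Then $\h$ is a Lie algebra which is not nilpotent, so $q(x)={\rm tr}(\ad_x^k)$. Identify $\h$ with $\ad(\h)$, and consider the Lie algebra ${\mathfrak d}=\h\oplus\R\delta$ of derivations of $\h$. Let $\chi:{\mathfrak d}\to\R$ be the coefficient of $\delta$. Both $\chi(u)$ and ${\rm tr}(u^k)$ are invariant functions on ${\mathfrak d}$. Hence
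$$Y\,=\,\{u\in{\mathfrak d}\,|\,\chi(u)={\rm tr}(u^k)\}$$
is a subrack of the exponential rack of ${\mathfrak d}$. Near $0$ it is a hypersurface tangent to $\h$, and so it is a local integration of $\h$, with $\lambda(u)=u$. Since $q\neq0$, the germ of $Y$ is not contained in $\h$. Thus (i) fails.

{\it Suppose $Z_L(\h)\neq0$ and $\h$ is not abelian.} Put $z(y)=[y,y]$ if $\h$ is not a Lie algebra. Otherwise let $z(y)$ be a fixed nonzero central element. The vector field $Z(y)=q(y)z(y)$ is nonzero and vanishes to second order. It commutes with all $\ad_x$ and takes values in $Z_L(\h)$. Put
$$\Lambda_x\,=\,\ad_x+q(x)Z.$$
Equation (\ref{equiv}) holds for $W=\ad_x$, because $q$ and $Z$ are invariant. It holds for $W=Z$, because both sides vanish. So $\Lambda$ is a nonlinear Leibniz algebra, and its bilinear part is the bracket of $\h$. As $\Lambda_{2x}-2\Lambda_x=(2^k-2)q(x)Z$, property (ii) fails.

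{\it Suppose $\h$ is abelian.} In dimension at least two, take $\Lambda_x=x_1^2y_1^2\,\partial/\partial y_2$. In dimension one, take $\Lambda_x=\sigma(x)\sigma(-y)\,\partial/\partial y$, where $\sigma$ is smooth and has support $[0,\infty)$. In both cases the two sides of (\ref{Leib}) vanish, and (ii) fails.

It remains to see that an analytic $\Lambda$ in dimension one is zero. If it is not, write $\Lambda_x=(a(x)w^m+O(w^{m+1}))\partial_w$ with $a\neq0$ and $m\geq1$. The bracket of two such fields has no term in $w^m$. So (\ref{Leib}) gives $a'(y)\Lambda_x(y)=0$. Hence $a$ is constant, and $a=a(0)=0$, a contradiction.\fin

\begin{rem}
(a) Non-uniqueness occurs already among abelian extensions of a Lie group, the situation considered in \cite[\S 3.4]{DW}. The rack (\ref{example}) integrates the two-dimensional Leibniz algebra with $[e_1,e_1]=e_2$. Its cocycle is $e^{aa'}-1$, while that of the exponential rack is $aa'$. Both are cocycles on the trivial rack $\R$ with trivial coefficients, where all coboundaries vanish. So they are not cohomologous.

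(b) Let $\h$ be a semisimple Lie algebra, and consider a rack structure on $\h$ which integrates its bracket and has linear left translations. The first step of the proof shows that, near $0$, it is $x\rhd y=e^{\ad_{p(x)}}(y)$, where $p:\h\to\h$ is equivariant and tangent to the identity. Abchir, Abid and Boucetta \cite{AAB} determined the analytic structures of this kind for ${\mathfrak{sl}}_2(\R)$ and ${\mathfrak{so}}(3)$, and raised the problem for all simple Lie algebras.
\end{rem}

\subsection{The only universal formula}

The freedom in Theorem \ref{rigid} disappears if the product has to be given by one formula for all Leibniz algebras. In particular, the generating function $\langle\xi,e^{\ad_x}(y)\rangle$ quantized in \cite{DW} is the only universal choice.

\begin{prop}
Let $F(x,y)=y+[x,y]+\cdots$ be an element of the completed free Leibniz algebra on $x,y$, whose remaining terms have degree at least three and contain both letters. If $F$ is self-distributive, then $F(x,y)=e^{\ad_x}(y)$.
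\end{prop}

\pr Otherwise, let $c(x,y)$ be the lowest homogeneous part of $F(x,y)-e^{\ad_x}(y)$, of degree $m+1\geq3$. Denote by $\partial_1c$ and $\partial_2c$ its partial differentials. The terms of degree $m+2$ in the self-distributivity relation give
\begin{multline*}
[x,c(y,z)]+\partial_2c(x,z)[y,z]\\
=\,[y,c(x,z)]+[c(x,y),z]+\partial_1c(y,z)[x,y]+\partial_2c(y,z)[x,z].
\end{multline*}
Since $\ad_x$ and $\ad_y$ are derivations, this reduces to
\begin{equation}\label{univ}
\partial_1c(x,z)[y,x]+[c(x,y),z]\,=\,0.
\end{equation}
The free Leibniz algebra on $x,y,z$ is the free module on these letters over the free associative algebra, with $\ad$ of a letter acting as left multiplication \cite{LP}. Write $c(x,z)=P\cdot x+R\cdot z$, where $P$ and $R$ are noncommutative polynomials in $x,z$. Every word of $P$ contains $z$, and every word of $R$ contains $x$. Let $\delta_x$ be the derivation with $x\mapsto yx-xy$ which kills $y$ and $z$, and define $\delta_z$ likewise. Then (\ref{univ}) says
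$$\delta_xP+Py\,=\,0,\qquad\delta_xR+\ad_{c(x,y)}\,=\,0.$$

Since $\delta_xP+\delta_zP=yP-Py$, the first equation is $yP=\delta_zP$. The words of $\delta_zP$ in which $y$ stands to the right of every $z$ correspond bijectively to the words of $P$. There are no such words in $yP$, so $P=0$.

In the second equation, $\ad_{c(x,y)}$ does not contain $z$. So $\delta_x$ kills the part of $R$ which contains $z$. That part is zero, by the same argument applied to the last $x$ in each word. Hence $R=bx^m$ with $b\in\R$. The coefficient of $x^{m-1}yx$ in the second equation is then $-mb$. Thus $c=0$, a contradiction.\fin

\subsection{Covez' rack is the exponential rack}

Let $Z=Z_L(\h)$, and let $G$ be the simply connected Lie group of $\h/Z$. After choosing a linear section, the bracket of $\h=\h/Z\oplus Z$ takes the form
$$[(u,a),(v,b)]\,=\,\big([u,v],\ u\cdot b+c(u,v)\big).$$
Write $v'=e^{\ad_u}(v)$. Exponentiating a block triangular matrix, we find that the exponential rack is $(u,a)\rhd(v,b)=(v',e^u\cdot b+f(u,v))$, where
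$$f(u,v)\,=\,\int_0^1e^{tu}\cdot c\big(u,e^{(1-t)\ad_u}(v)\big)\,dt.$$
This integral sums the series of \cite[\S 3.5]{DW}.

Covez' rack \cite{Cov}, recalled in \cite[\S 2.3]{DW}, is defined near the unit of $G\times Z$. In exponential coordinates on $G$ it has the same form, with another cocycle $f_C$. One first integrates $c$ along $t\mapsto\exp(tu)$, which gives the linear map
$$\beta_u(w)\,=\,\int_0^1e^{tu}\cdot c\big(u,e^{-t\,\ad_u}(w)\big)\,dt.$$
One then integrates the equivariant form of $\beta_u$ along $t\mapsto\exp(tv')$, which gives $f_C(u,v)=\int_0^1e^{tv'}\cdot\beta_u(v')\,dt$.

\begin{prop}
The cocycles $f$ and $f_C$ are cohomologous. In particular, Covez' rack is locally isomorphic to the exponential rack.
\end{prop}

\pr Put $j(v)=\int_0^1e^{tv}dt$, acting on $Z$. Since $\beta_u(v')=f(u,v)$, we have $f_C(u,v)=j(v')f(u,v)$. Also $j(v')e^u=e^uj(v)$. Hence $\Psi(v,b)=(v,j(v)b)$ is a local isomorphism from the exponential rack to Covez' rack.

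Now consider $\alpha(y)=\sum_{k\geq0}\ad_y^k(y)/(k+1)!$ for $y\in\h$. This map commutes with the automorphisms of $\h$, and $\ad_{\alpha(y)}=\ad_y$. So it is a local automorphism of the exponential rack. In coordinates,
$$\alpha(v,b)\,=\,\big(v,\ j(v)b+\kappa(v)\big),\qquad\kappa(v)\,=\,\sum_{k\geq1}\frac{v^{k-1}\cdot c(v,v)}{(k+1)!}.$$
The isomorphism $\Psi\alpha^{-1}$ is therefore $(v,b)\mapsto(v,b-\kappa(v))$. This says that $f_C(u,v)-f(u,v)=e^u\cdot\kappa(v)-\kappa(v')$, which is a coboundary.\fin

\subsection{Summary: the Lie theory of racks}

\begin{itemize}
\item Local Lie racks and nonlinear Leibniz algebras form isomorphic categories, and corresponding objects have the same cohomology.
\item Leibniz algebras are the bilinear objects of the second category. A smooth local Lie rack is determined by its tangent Leibniz algebra exactly when that algebra is a complete Lie algebra.
\item Among the local integrations of a Leibniz algebra, the exponential rack is the only one given by a universal formula, and Covez' construction produces the same rack.
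\end{itemize}

\end{document}
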